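\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Gr}{{\on{Gr}}}
\newcommand{\PU}{{\on{PU}}}
\newcommand{\SL}{{\on{SL}}}
\newcommand{\IC}{{\on{IC}}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\Ql}{{\bar{\mathbb Q}_\ell}}
\newcommand{\Sig}{{\breve\Sigma}}
\newcommand{\tX}{{\tilde X}}
\newcommand{\hS}{{\hat S}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
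\newcommand{\ran}{\rangle}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}

\begin{document}

\title[Root curves and smoothness of Schubert varieties]{Root curves and smoothness of Schubert varieties\\ in twisted affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Haines--Richarz classification of smooth normalized Schubert varieties in twisted affine Grassmannians. All singular cases are detected by comparing torus weights at the two ends of one root curve. The comparison is the same for every tamely ramified group, every special vertex and every characteristic. It does not use the classification of rationally smooth Schubert varieties, which we reprove separately with the help of a count of cells.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ and a tamely ramified connected reductive group $G$ over $F=k\rpot{t}$. A special vertex $x$ of the building of $G$ determines a twisted affine Grassmannian $\Gr_{G,x}$. Haines and Richarz \cite{HR20} found out which of its normalized Schubert varieties are smooth. Besides the minuscule ones, which are the only examples for split groups \cite{EM99, MOV05}, there is one exotic example for each odd ramified unitary group.

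Their proof begins by listing the rationally smooth Schubert varieties, using the ramified geometric Satake equivalence and Howe's classification of weight-multiplicity-free representations \cite{Ho95}. After a reduction to $k=\mathbb C$, the list is examined case by case. This involves minimal degenerations, equations of local models, Kumar's criterion for $\PU_3$, and nilpotent orbits for the ramified triality.

Two later articles determine smooth loci over $\mathbb C$. Besson and Hong \cite{BH} use twisted affine Demazure modules. The simplest argument known to us is due to Pappas and Zhou \cite{PZ}, and applies to absolutely special vertices. They show that at a minimal degeneration the root curves supply at least as many tangent directions as the dimension of the variety. This uses Stembridge's classification of minimal degenerations or, alternatively, further geometric input. Matrix calculations in $\SL_2$ and $\on{SU}_3$ then produce one more direction, with a component in the Cartan subalgebra. To recover the classification from their theorem, one must still treat the remaining special vertices and pass to positive characteristic.

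We show that it is unnecessary to estimate the dimension of any tangent space at a singular point. Smoothness along a single root curve already forces a numerical identity, and only the exotic case satisfies it.

\subsection{Statement of the results}
As in \cite{HR20}, we take $G$ to be adjoint and absolutely simple. Let $I$ be the Galois group of its splitting field, and let $T\subset B$ be a Borel pair over $F$ whose apartment contains $x$. Denote by $\Sig$ the \'echelonnage root system. Each dominant $\mu\in X_*(T)_I$ gives an orbit $\Gr_{G,x}^{\mu}$, its closure $\Gr_{G,x}^{\leq\mu}$, and the normalization $\tilde\Gr{}_{G,x}^{\leq\mu}$ of the closure. We call $\mu$ \emph{minuscule} if $\lan\al,\mu\ran\leq 1$ for all $\al\in\Sig$, allowing $\mu=0$, and \emph{quasi-minuscule} if it is the coroot of the highest root of $\Sig$.

We call the vertex $x$ \emph{exotic} if $G\simeq\PU_{2r+1}$ with $r\geq1$ and $x$ is conjugate to the vertex of an almost modular lattice. This is a lattice $\Lambda$ such that $u\Lambda\subset\Lambda^\perp$ has colength one, where $u$ is a uniformizer of the splitting field. The exotic vertices are those called special but not absolutely special in \cite{HR20, PZ}.

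\begin{thm}[{\cite[Thm.~1.2]{HR20}}]\label{sm_thm}
The variety $\tilde\Gr{}_{G,x}^{\leq\mu}$ is smooth in the following two cases, and in no other:
\begin{itemize}
\item[i)] $\mu$ is minuscule;
\item[ii)] $x$ is exotic and $\mu$ is quasi-minuscule.
\end{itemize}
\end{thm}

For the companion result, we number the nodes of the dual root system $\Sig^\vee$ as in \cite{Bou}, and write $\om_i$ for its fundamental weights.

\begin{thm}[{\cite[Thm.~1.1]{HR20}}]\label{ratl_thm}
For any special vertex $x$, the variety $\Gr_{G,x}^{\leq\mu}$, or equivalently its normalization, is rationally smooth exactly when $\mu$ is minuscule or $(G,\mu)$ occurs in the following table.
\[
\begin{array}{l|l|l|l}
\Sig^\vee & G\text{ split} & G\text{ non-split} & \mu\\ \hline
A_1 & \on{PGL}_2 & \PU_3 & \text{arbitrary}\\
A_r,\ r\geq2 & \on{PGL}_{r+1} & & l\om_1,\ l\om_r\ \ (l\geq2)\\
B_r,\ r\geq2 & \on{PSp}_{2r} & \PU_{2r+1},\ \on{PSO}_{2r+2} & \om_1\ (\text{quasi-minuscule})\\
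C_3 & \on{SO}_7 & \PU_6 & \om_3\\
G_2 & G_2 & {}^3D_4 & \om_1\ (\text{quasi-minuscule})
\end{array}
\]
\end{thm}

The idea for Theorem \ref{sm_thm} is as follows. If $n=\lan\al,\mu\ran\geq2$, a root curve joins the fixed points indexed by $\mu$ and $\mu-\al^\vee$. A subtorus of codimension one fixes this curve pointwise. If the variety is smooth along the curve, the subtorus has the same tangent weights at both ends. Among the weights in the direction of $\al$, all but one cancel on each side, and what remains says that one relative root is $n$ times another (Proposition \ref{key_prop}). This leaves only case ii), where we write down a chart. Beyond the structure theory recalled in \S\ref{prelim_sec}, the one result on Schubert varieties that we use is that their normalization maps are bijective. The same comparison gives the description of the smooth locus from \cite{BH, PZ}, directly in every characteristic (Corollary \ref{locus_cor}).

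Theorem \ref{ratl_thm} is proved independently in \S\ref{ratl_sec}. Here the simplification is more modest. A short count of cells replaces Howe's classification. To see that the varieties in the table are indeed rationally smooth, we use Zhu's formula for the stalks of intersection complexes, as is done in \cite{HR20}.

Several of our ingredients have precedents. Root curves are the basic tool of \cite{PZ}. Moving a tangent space along an invariant curve is an idea of Peterson, developed by Carrell and Kuttler \cite{CK03}, and the congruence between the weights at the two ends is familiar from the theory of moment graphs \cite{GZ01}. Gaetz and Gao \cite[\S3]{GG} make a related comparison along an edge of the Bruhat graph to study rational smoothness. Smoothness in case ii) is due to Richarz \cite[Prop.~4.16]{Arz09}, and an equivariant chart like ours appears over $\mathbb C$ in \cite[\S4]{BH}. The count of cells is an instance of the ``palindromy game'' with which Billey and Mitchell \cite{BM10} classified the palindromic Schubert varieties in untwisted affine Grassmannians.

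\section{Affine roots and root curves}\label{prelim_sec}

Let $F'=k\rpot{u}$, with $u^{|I|}=t$, be the splitting field of $G$. Since $G$ is quasi-split, we can write $G=(\on{Res}_{F'/F}H_{F'})^I$, where $H$ is a pinned adjoint $k$-group on which $I$ acts by pinned automorphisms. After conjugation we may assume that $T\subset B$ come from the pinning. The maximal split subtorus of $T$ is then the base change of a $k$-torus $S\subset H$, and $x$ lies in its apartment $\scrA$.

\subsection{Schubert varieties}
The group $X_*(T)_I$ is torsion free, because $I$ permutes a basis of $X_*(T)$. We identify $\scrA$ with $X_*(T)_I\otimes\mathbb R$ in such a way that $x=0$ and the Iwahori--Weyl group $W=X_*(T)_I\rtimes W_0$ acts in the natural way. By the definition of $\Sig$, the walls in $\scrA$ are the hyperplanes $\{\al=m\}$ with $\al\in\Sig$ and $m\in\bbZ$.

Let $e_\nu\in\Gr_{G,x}=LG/L^+\calG_x$ be the point attached to $\nu\in X_*(T)_I$. Its stabilizer in $LG$ is the parahoric subgroup $L^+\calG_\nu$ of the vertex $\nu\in\scrA$. Fix a dominant $\mu$, and abbreviate $X=\Gr_{G,x}^{\leq\mu}$. By \cite[Cor.~1.8, Prop.~2.8, Cor.~2.10]{Ri13}, the variety $X$ is the union of the $L^+\calG_x$-orbits of the $e_\la$ with $\la\leq\mu$ dominant, and
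\begin{equation}\label{dim_eq}
\dim X=\sum_{\al\in\Sig^+}\lan\al,\mu\ran .
\end{equation}
The normalization $\tX\to X$ is a universal homeomorphism \cite[Prop.~9.7]{PR08}, \cite[Prop.~3.1]{HR23}, so we use the same names for the points of $X$ and of $\tX$. It is an isomorphism over the open orbit, and actions of smooth groups on $X$ lift to $\tX$.

\subsection{Affine roots}
The torus $\hS=S\times\bbG_m$ acts on $LG$, the first factor by conjugation and the second by rescaling $u$. It preserves each $L^+\calG_\nu$ and acts trivially on $W$. Hence it acts on $\Gr_{G,x}$, $X$ and $\tX$, and fixes the points $e_\nu$.

Normalize the valuation so that $u$ has value $1$, and let $x_0\in\scrA$ be the vertex defined by the pinning. We regard a character $(a,j)\in X^*(S)\times\bbZ$ of $\hS$ as the affine function on $\scrA$ with vector part $a$ and value $j$ at $x_0$. The affine roots are then the weights $(a,j)$ of $\hS$ in $\on{Lie}(LG)$ with $a\neq0$. We recall their standard properties, cf.~\cite[\S9.a]{PR08}; explicit formulas may also be found in \cite[\S2]{PZ}.
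\begin{itemize}
\item[(a)] The vector parts of the affine roots are the relative roots of $G$. Each wall is the zero set of exactly two affine roots $\pm\psi$. We write $s_\psi$ for the reflection in it.
\item[(b)] Each affine root $\psi$ has a root group $U_\psi\simeq\bbG_a$ in $LG$, on which $\hS$ acts through $\psi$. If $\psi(\nu)\geq0$, then $U_\psi\subset L^+\calG_\nu$. If $\psi(\nu)<0$, then the group scheme $U_\psi\cap L^+\calG_\nu$ is trivial.
\item[(c)] There is a homomorphism $\SL_2\to LG$ which takes the upper and lower unipotent subgroups onto $U_\psi$ and $U_{-\psi}$, the diagonal torus into $S$, and the Weyl element to a representative of $s_\psi$.
\end{itemize}
By (a), the affine roots can be listed without repetition as
\[
\psi_{\al,m}=c_{\al,m}\cdot(m-\al),\qquad \al\in\Sig,\ m\in\bbZ,
\]
where $c_{\al,m}>0$ and $c_{\al,m}\al$ is a relative root. The reflection in $\psi_{\al,m}$ sends $\nu$ to $\nu-(\lan\al,\nu\ran-m)\al^\vee$.

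\subsection{Root curves}
Let $\psi(\nu)<0$. By (b) and (c), the lower triangular subgroup of $\SL_2$ fixes $e_\nu$. The two standard charts of the resulting map $\mathbb P^1\to\Gr_{G,x}$ show that
\begin{equation}\label{curve_eq}
\overline{U_\psi e_\nu}=U_\psi e_\nu\cup\{e_{s_\psi\nu}\},\qquad (U_\psi\setminus\{1\})\,e_\nu\subset U_{-\psi}\,e_{s_\psi\nu}.
\end{equation}

\begin{lem}\label{weight_lem}
\textup{i)} Let $e_\nu\in X$, and let $\psi$ be an affine root with $\psi(\nu)<0$. Assume that $\psi(0)\geq0$ or that $s_\psi\nu\in W_0\mu$. Then $U_\psi e_\nu\subset X$, and $\psi$ is a weight of $\hS$ in $T_{e_\nu}\tX$.\smallskip\\
\textup{ii)} The weights of $\hS$ in $T_{e_\mu}\tX$ are the $\psi_{\al,m}$ with $0\leq m<\lan\al,\mu\ran$, each with multiplicity one.
\end{lem}

\begin{proof}
The orbit map $U_\psi\to\Gr_{G,x}$, $g\mapsto ge_\nu$ is $\hS$-equivariant, and its differential at $1$ is non-zero by (b). For i) it is therefore enough to factor this map through $\tX$. Such a factorization is automatically equivariant, since $\tX\to X$ is bijective and $\hS\times U_\psi$ is reduced.

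If $\psi(0)\geq0$, then $U_\psi\subset L^+\calG_x$ acts on $\tX$, and we are done. Otherwise $U_{-\psi}\subset L^+\calG_x$ and $s_\psi\nu\in W_0\mu$, so \eqref{curve_eq} shows that $U_\psi\setminus\{1\}$ is mapped into the open orbit of $X$. The induced map $U_\psi\setminus\{1\}\to\tX$ extends to $U_\psi$ because $\tX$ is proper.

The characters in ii) are distinct, and they are weights by i). By \eqref{dim_eq} there are $\dim X$ of them. As $e_\mu$ is a smooth point, they exhaust the tangent space.
\end{proof}

\section{A necessary condition for smoothness}\label{key_sec}

\begin{prop}\label{key_prop}
Let $\al\in\Sig$ satisfy $n:=\lan\al,\mu\ran\geq2$, and put $\la=\mu-\al^\vee$. Then $e_\la\in X$. If $\tX$ is smooth at $e_\la$, then
\begin{equation}\label{key_eq}
c_{\al,n-2}=n\cdot c_{\al,-1}.
\end{equation}
In that case the relative root system of $G$ is not reduced, and $n=2$.
\end{prop}

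\begin{proof}
Write $\psi_m=\psi_{\al,m}$ and $c_m=c_{\al,m}$. The reflection in $\psi_{n-1}$ takes $\mu$ to $\la$, and $\psi_{n-1}(\mu)<0<\psi_{n-1}(0)$. By \eqref{curve_eq},
\[
C=U_{\psi_{n-1}}e_\mu\cup\{e_\la\}
\]
is an irreducible closed curve in $\tX$, all of whose points except $e_\la$ lie in the open orbit. Let $Z$ be the largest subtorus of $\hS$ on which $\psi_{n-1}$ is trivial. It fixes $C$ pointwise.

Suppose that $e_\la$ is a smooth point. Then the tangent sheaf of $\tX$ restricts to a $Z$-equivariant vector bundle on $C$. As $Z$ acts trivially on $C$, this bundle is the direct sum of its weight subbundles, and these have constant rank. Hence
\begin{equation}\label{iso_eq}
T_{e_\mu}\tX\simeq T_{e_\la}\tX\quad\text{as representations of }Z.
\end{equation}

Two characters of $\hS$ agree on $Z$ if and only if they differ by a rational multiple of $\psi_{n-1}$, that is, if and only if they agree as functions on the wall $\{\al=n-1\}$. So we may view the weights of $Z$ as functions on this wall. We compare those weights in \eqref{iso_eq} which are \emph{negative constants}.

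An affine root is constant on the wall only if its vector part is proportional to $\al$, and $\psi_m$ takes the value $c_m(m-n+1)$ there. By Lemma \ref{weight_lem} ii), the negative constant weights at $e_\mu$, with multiplicities, are therefore exactly the restrictions of
\begin{equation}\label{list_mu}
\psi_0,\ \psi_1,\ \ldots,\ \psi_{n-2}.
\end{equation}
Since $\lan\al,\la\ran=n-2$, each of the distinct affine roots
\begin{equation}\label{list_la}
\psi_{-1},\ \psi_0,\ \ldots,\ \psi_{n-3}
\end{equation}
is negative at $\la$. Lemma \ref{weight_lem} i) shows that all of them are weights at $e_\la$. Indeed, $\psi_m(0)\geq0$ for $m\geq0$, and the reflection in $\psi_{-1}$ takes $\la$ to $\mu-n\al^\vee=s_\al\mu$. They too restrict to negative constants on the wall.

Both lists have $n-1$ terms. By \eqref{iso_eq}, the restrictions of \eqref{list_mu} and \eqref{list_la} thus coincide as multisets. Cancelling the common terms, we find that $\psi_{n-2}$ and $\psi_{-1}$ agree on the wall. Their values there are $-c_{n-2}$ and $-nc_{-1}$, which proves \eqref{key_eq}. Finally, $c_{n-2}\al$ and $c_{-1}\al$ are both relative roots, and the ratio of two proportional roots is at most $2$.
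\end{proof}

\begin{rmk}
For the quasi-minuscule Schubert variety of the ramified triality, take for $\al$ the highest root. Then $n=2$, and $c_m=c$ does not depend on $m$. The only negative constant weight at $e_\mu$ is $-c$, whereas $-2c$ occurs at the base point. So the base point is singular.
\end{rmk}

\section{The odd ramified unitary groups}\label{unitary_sec}

The relative root system is non-reduced only for $G=\PU_{2r+1}$, $r\geq1$. In \S\ref{vertex_sec} and \S\ref{chart_sec} we consider this group. Note that $\on{char}(k)\neq2$ by tameness.

\subsection{Special vertices}\label{vertex_sec}
We use the standard coordinates, cf.~\cite[1.15, 3.11]{Ti79}, \cite[1.2.3, 2.4.2]{PR09}. Let $b_{-r},\ldots,b_r$ be a basis of $(F')^{2r+1}$, and let $h$ be the Hermitian form with $h(b_i,b_j)=\delta_{i,-j}$, taken to be linear in the second variable. The torus $S$ fixes $b_0$ and acts on $b_{\pm i}$ by characters $\pm\epsilon_i$. Let $z_i$ be the affine function on $\scrA$ with vector part $\epsilon_i$ which vanishes at $x_0$. The affine roots are
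\begin{equation}\label{BC_eq}
\pm z_i\pm z_j+m\ \ (i\neq j),\qquad \pm z_i+m,\qquad \pm2z_i+2m+1\qquad(m\in\bbZ).
\end{equation}
Thus $\Sig=\{\pm\epsilon_i\pm\epsilon_j,\pm2\epsilon_i\}$. We have $X_*(T)_I=\bbZ^r$, the dominant elements are those with $\mu_1\geq\dots\geq\mu_r\geq0$, and the quasi-minuscule element is $(1,0,\ldots,0)$.

In the coordinates $z_i$, the special vertices form the two $T(F)$-orbits $\bbZ^r$ and $(\frac12+\bbZ)^r$. The first belongs to selfdual lattices. The second consists of the exotic vertices: the point $(\frac12,\ldots,\frac12)$ belongs to the almost modular lattice
\[
\Lambda=(V\otimes_kk\pot{u})\oplus k\pot{u}\,b_0,\qquad V:=\bigoplus_{i=1}^r\big(k\,u^{-1}b_i\oplus k\,b_{-i}\big).
\]

\subsection{The quasi-minuscule Schubert variety}\label{chart_sec}

\begin{prop}\label{exotic_prop}
If $x$ is exotic and $\mu=(1,0,\ldots,0)$, then $\tX$ is smooth.
\end{prop}

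\begin{proof}
We may assume that $x$ is the vertex of $\Lambda$. The variety $X$ has dimension $2r$ by \eqref{dim_eq}, and it is the union of the open orbit and the base point $e_0$. We construct a chart at $e_0$.

The form $u\cdot h$ restricts to a $k$-valued symplectic form on the $2r$-dimensional $k$-vector space $V$. Let $\on{Sp}(V)$ act $F'$-linearly on $(F')^{2r+1}$, fixing $b_0$. It then lies in the stabilizer of $\Lambda$ in $\on{SU}(h)$, and so maps to $L^+\calG_x$. For $v\in V$ put
\[
N_v(w)=h(b_0,w)\,v-h(v,w)\,b_0,\qquad g_v=1+N_v+\tfrac12N_v^2 .
\]
The operator $N_v$ is skew-Hermitian, and $N_v^3=0$ because $h(v,v)=h(v,b_0)=0$. Hence $g_v$ is unitary, and we obtain an $\on{Sp}(V)$-equivariant morphism
\[
f\colon V\to\Gr_{G,x},\qquad v\mapsto g_ve_0 .
\]

For $v=sb_{-1}$ with $s\in k$, the element $g_v$ is given by
\[
b_0\mapsto b_0+sb_{-1},\qquad b_1\mapsto b_1-sb_0-\tfrac12s^2b_{-1},
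\]
and fixes the other basis vectors. This is the standard parametrization of $U_\psi$ for $\psi=-z_1$. We have $\psi(x)=-\frac12$, and $s_\psi$ moves $x$ by $-\mu\in W_0\mu$. By Lemma \ref{weight_lem} i) and property (b), the line $kb_{-1}$ is mapped into $X$, and $df_0(b_{-1})\neq0$. Since $\on{Sp}(V)$ is transitive on $V\setminus\{0\}$, it follows that $f$ factors through $X$ and that $df_0$ is injective.

In particular $0$ is isolated in its fiber. As $\dim V=\dim X$, the map $V\to X$ is dominant, so it lifts to $\tX$. The lift again has injective differential at $0$, and hence the map of complete local rings $\hat\calO_{\tX,e_0}\to\hat\calO_{V,0}$ is surjective. Both rings have dimension $2r$. The first is a domain, because normal varieties are analytically irreducible \cite[7.8.3]{EGA4}. So the map is an isomorphism, and $\tX$ is smooth at $e_0$.
\end{proof}

\subsection{Proof of Theorem \ref{sm_thm}}
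Let $G$ be arbitrary again. If $\mu$ is minuscule, then $X$ is a single orbit and hence smooth. Case ii) is Proposition \ref{exotic_prop}.

For the converse, suppose first that $\lan\al,\mu\ran\geq2$ for some $\al\in\Sig$, and that $\tX$ is smooth at $e_{\mu-\al^\vee}$. Proposition \ref{key_prop} gives $G\simeq\PU_{2r+1}$, $\lan\al,\mu\ran=2$ and $c_{\al,0}=2c_{\al,-1}$. The vector part of $\psi_{\al,0}$ is thus twice a relative root. By \eqref{BC_eq}, we have $\psi_{\al,0}=\pm2z_i+2m+1$ for some $i$ and $m$. As this function vanishes at $x$, we get $z_i(x)\in\frac12+\bbZ$. In summary,
\begin{equation}\label{summary_eq}
x\text{ is exotic},\qquad \al=2\epsilon_i,\qquad \mu_i=1.
\end{equation}

Now let $\tX$ be smooth and $\mu$ not minuscule. Then there are roots with $\lan\al,\mu\ran\geq2$, and \eqref{summary_eq} holds for each of them. So $x$ is exotic. Since $\mu\neq0$, we may take $\al=2\epsilon_1$, which gives $\mu_1=1$. If $r\geq2$, the root $\epsilon_1+\epsilon_2$ does not satisfy \eqref{summary_eq}, so $\mu_1+\mu_2\leq1$. Hence $\mu=(1,0,\ldots,0)$. \qed

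\medskip
We also obtain the following statement, which is \cite[Conj.~5.4]{HR20}; see \cite{BH, PZ} for the earlier proofs.

\begin{cor}\label{locus_cor}
If $x$ is not exotic, then the smooth locus of $\tX$ is the open orbit.
\end{cor}

\begin{proof}
The singular locus is closed and $L^+\calG_x$-stable. So it is enough to show that it contains $e_\la$ whenever $\la$ is maximal among the dominant elements less than $\mu$. For such $\la$, the difference $\mu-\la$ is a positive coroot $\al^\vee$ \cite[Cor.~2.7]{St98}. Then $\lan\al,\mu\ran=\lan\al,\la\ran+2\geq2$, and $e_\la$ is singular by \eqref{summary_eq}.
\end{proof}

\section{Rational smoothness}\label{ratl_sec}

Let $\ell\neq\on{char}(k)$ be a prime, and put $d=\dim X$. Rational smoothness of $X$ means that $i_y^!\Ql\simeq\Ql[-2d]$ for the inclusion $i_y$ of every closed point $y$. This condition depends only on the \'etale site, so it is the same for $X$ and $\tX$. We use the following elementary observation, cf.~\cite[\S2]{HR20}.

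\begin{lem}\label{sheaf_lem}
Let $K\in D^b_c(X,\Ql)$ have total cohomology of dimension one at every closed point. Then a morphism $\Ql\to K$ which is an isomorphism on a dense open subset is an isomorphism.
\end{lem}

\begin{proof}
The constant sheaf has no non-zero subsheaf with nowhere dense support. Hence $\Ql\to\mathcal H^0(K)$ is injective, and it remains to compare the dimensions of the stalks.
\end{proof}

\subsection{Counting cells}
Consider the alcove with vertex $x$ in the antidominant chamber. The orbits of its Iwahori subgroup pave $\Gr_{G,x}$ and $X$ by affine spaces, one through each point $e_\nu$. The dimension of the cell through $e_\nu$ is the number of walls which strictly separate $\nu$ from the alcove, namely
\[
\sum_{\al\in\Sig^+}|\lan\al,\nu\ran|\;-\;\#\{\al\in\Sig^+\mid\lan\al,\nu\ran<0\}.
\]
Let $\al_i$ be the simple roots of $\Sig$, and $s_i$ the simple reflections. The formula gives two rules for the cells of $X$.
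\begin{itemize}
\item If $\lan\al_i,\nu\ran>0$, then passing from $\nu$ to $s_i\nu$ raises the codimension by one.
\item For dominant $\la\leq\mu$, the codimension is twice the height of $\mu-\la$.
\end{itemize}

The stabilizer of the alcove in $W$ permutes the components of $\Gr_{G,x}$ transitively. So all components have the same number $\beta_j$ of cells of dimension $j$. Bott's formula for the affine Weyl group of $\Sig$ \cite{Bo56} states that
\[
\sum_{j\geq0}\beta_jq^j=\prod_i(1-q^{m_i})^{-1},
\]
where $1=m_1<m_2\leq\cdots$ are the exponents of $W_0$. By the tables in \cite{Bou}, the number $2$ is an exponent only in type $A_r$ with $r\geq2$. The exponents of $C_r$ are $1,3,\ldots,2r-1$. For $E_6,E_7,E_8,F_4,G_2$ one has $m_2=4,5,7,5,5$, respectively.

\begin{prop}\label{count_prop}
Suppose that for every $j$ the variety $X$ has at most $\beta_j$ cells of codimension $j$. Then $\mu$ is minuscule, or $(\Sig^\vee,\mu)$ occurs in the table of Theorem \ref{ratl_thm}.
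\end{prop}

\begin{proof}
We may assume that $\mu$ is not minuscule and that the rank $r$ is at least $2$. Each $i$ with $\lan\al_i,\mu\ran>0$ gives a cell $s_i\mu$ of codimension one. Since $\beta_1=1$, we have $\mu=l\om_i$ for some $i$ and some $l\geq1$.

In codimension two there is a cell $s_{i'}s_i\mu$ for each neighbor $i'$ of $i$ in the Dynkin diagram. If $l\geq2$, the dominant element $\mu-\al_i^\vee$ gives one more. In type $A_r$ all fundamental weights are minuscule, so $l\geq2$. As $\beta_2=2$, it follows that $i\in\{1,r\}$, as claimed.

In all other types $\beta_2=1$. Hence $l=1$, and $i$ is an end node. The end nodes which are neither minuscule nor listed in Theorem \ref{ratl_thm} are shown below, where we write $s_{a,b,\ldots}$ for $s_as_b\cdots$.
\[
\begin{array}{l|c|c|l|c}
\Sig^\vee & \mu & j & \text{cells of codimension }j & \beta_j\\ \hline
C_r,\ r\geq4 & \om_r & 4 & s_{r-3,r-2,r-1,r}\,\mu,\quad s_{r,r-2,r-1,r}\,\mu,\quad \om_{r-2} & 2\\
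E_6,\ E_7,\ E_8 & \om_2 & 3 & s_{3,4,2}\,\mu,\quad s_{5,4,2}\,\mu & 1\\
E_7,\ E_8 & \om_1 & 4 & s_{2,4,3,1}\,\mu,\quad s_{5,4,3,1}\,\mu & 1\\
E_8 & \om_8 & 6 & s_{2,4,5,6,7,8}\,\mu,\quad s_{3,4,5,6,7,8}\,\mu & 1\\
F_4 & \om_1 & 4 & s_{2,3,2,1}\,\mu,\quad s_{4,3,2,1}\,\mu & 1\\
F_4 & \om_4 & 4 & s_{3,2,3,4}\,\mu,\quad s_{1,2,3,4}\,\mu & 1\\
G_2 & \om_2 & 4 & s_{1,2,1,2}\,\mu,\quad \om_1 & 1
\end{array}
\]
The codimensions follow from the two rules, using $\om_r-\om_{r-2}=\al_{r-1}^\vee+\al_r^\vee$ in the first row and $\om_2-\om_1=\al_1^\vee+\al_2^\vee$ in the last. Every row exhibits more than $\beta_j$ cells, so none of these cases occurs.
\end{proof}

\subsection{Proof of Theorem \ref{ratl_thm}}
We first match the groups with the root systems. If $G$ is split, then $\Sig$ is its root system. For the non-split groups $\PU_{2r}$, $\PU_{2r+1}$, $\on{PSO}_{2r+2}$, ${}^2E_6$, ${}^3D_4$, the system $\Sig^\vee$ has type $C_r$, $B_r$, $B_r$, $F_4$, $G_2$, respectively \cite[\S4.2]{Ti79}. Together with $B_1=A_1$, $B_2=C_2$ and $\PU_4\simeq\on{PSO}_6$, this accounts for the middle columns of the table.

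Suppose that $X$ is rationally smooth. By Verdier duality the dualizing complex $\mathbb D_X$ has one-dimensional stalks. Lemma \ref{sheaf_lem} shows that the fundamental class $\Ql\to\mathbb D_X[-2d]$ is an isomorphism, so the projective variety $X$ satisfies Poincar\'e duality. It therefore has as many cells of codimension $j$ as of dimension $j$, and this number is at most $\beta_j$. Now apply Proposition \ref{count_prop}.

Conversely, $X$ is smooth if $\mu$ is minuscule, so let $(G,\mu)$ be in the table. Let $V_\mu$ be the irreducible representation with highest weight $\mu$ of $(G^\vee)^I$. This group is connected, as $X_*(T)_I$ is torsion free, and its root system is $\Sig^\vee$, cf.~\cite[\S5]{Hai18}. Zhu's formula \cite[Thm.~5.1]{Zhu15}, evaluated at $q=1$, says that for dominant $\la\leq\mu$ the total dimension of the stalk of $\IC_X$ at $e_\la$ is the multiplicity of the weight $\la$ in $V_\mu$.

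In the first two rows, $V_\mu$ is a symmetric power of the standard representation of $\mathfrak{sl}_{r+1}$ or of its dual, in which distinct monomials have distinct weights. In the other three rows, $V_\mu$ has dimension $2r+1$, $14$ and $7$, and its weights form two $W_0$-orbits, of sizes $(2r,1)$, $(8,6)$ and $(6,1)$. So all multiplicities are one. By equivariance, all stalks of $\IC_X$ are one-dimensional, and Lemma \ref{sheaf_lem} shows that the canonical map $\Ql\to\IC_X[-d]$ is an isomorphism. As $\IC_X$ is selfdual, we get $\mathbb D_X\simeq\Ql[2d]$. Hence $X$ is rationally smooth. \qed

\end{document}
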